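\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}
\usepackage[margin=32mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Pro}{\operatorname{Pro}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sus}{\subseteq}

\begin{document}

\title{Preserving the cut by pulling it back}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fl{\o}ystad proved that for well-founded posets $P$ and $Q$, graphs and
ascents turn a cut for the poset of profunctors $\Pro(P,Q)$ into a cut for
the Boolean lattice of subsets of $Q\times P$. We give a short proof.
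A one-line recursion defines an isotone map from the Boolean lattice to
$\Pro(P,Q)$, and the second cut is the inverse image of the first.
The axiom of choice is not needed. The same map gives a functorial form of
the theorem, and a short proof of its variant for finite type cuts.
\end{abstract}

\maketitle

\section*{Introduction}

This article explains the main theorem of Fl{\o}ystad's paper \cite{Fl} by
an elementary fact: the inverse image of a cut under an isotone map is a cut.

A \emph{cut} for a poset is a partition of it into a down-set and an up-set.
A \emph{profunctor} $f$ from $P$ to $Q$ assigns to each $p\in P$ a down-set
$f(p)$ of $Q$, weakly increasing with $p$. It determines two subsets of
$Q\times P$. The \emph{ascent} $\Lambda f$ consists of the $(q,p)$ where $p$
is minimal subject to $q\in f(p)$. The \emph{graph} $\Gamma f$ consists of
the $(q,p)$ where $q$ is minimal subject to $q\notin f(p)$. For a cut
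$(\cI,\cF)$ for the poset $\Pro(P,Q)$ of profunctors, put
\begin{align*}
\cI_\Gamma&=\{S\sus Q\times P \mid S\sus(\Gamma f)^c
  \text{ for some } f\in\cI\},\\
\cF_\Lambda&=\{S\sus Q\times P \mid S\supseteq\Lambda f
  \text{ for some } f\in\cF\}.
\end{align*}

\begin{example}\label{ex:walk}
Let $P$ and $Q$ be finite chains. Draw $Q\times P$ as a grid with one column
for each $p$, and shade a subset $S$. Starting in the lower left corner, step
up from a shaded cell and right from an unshaded one, until the grid is left.
The shaded cells visited form the ascent of a profunctor, and the unshaded
cells visited form its graph. See Figure \ref{fig:walk}.
\end{example}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9]
\foreach \x/\y in {1/1,1/3,2/3,3/1,3/2,4/3}
  \fill[black!15] (\x-0.5,\y-0.5) rectangle (\x+0.5,\y+0.5);
\draw[black!40,shift={(0.5,0.5)}] (0,0) grid (4,3);
\draw[->] (1,1)--(1,2)--(3,2)--(3,3)--(4,3)--(4,3.9);
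\foreach \x/\y in {1/1,3/2,4/3}
  \filldraw[fill=white,draw=blue] (\x,\y) circle (3.5pt);
\foreach \x/\y in {1/2,2/2,3/3}
  \fill[red] (\x,\y) circle (3.5pt);
\end{tikzpicture}
\caption{A set $S$ (shaded), with an ascent inside it (blue circles) and a
graph outside it (red discs).}
\label{fig:walk}
\end{figure}

The result to be proved is \cite[Theorem 3.7]{Fl}.

\medskip
\noindent\textbf{Theorem \ref{thm:main}.} (Fl{\o}ystad)
\emph{If $P$ and $Q$ are well-founded, every cut $(\cI,\cF)$ for $\Pro(P,Q)$
gives a cut $(\cI_\Gamma,\cF_\Lambda)$ for the Boolean lattice of subsets of
$Q\times P$.}

\medskip
\noindent\emph{Example} \ref{ex:walk} \emph{continued.}
Shading more cells can only raise the walk. It turns out that $S$ lies in
$\cI_\Gamma$ or in $\cF_\Lambda$ according as the profunctor traced by the
walk lies in $\cI$ or in $\cF$.

\medskip
For general posets we replace the walk by the recursion
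\[
f(p)=\text{the largest down-set contained in }
\{q\mid (q,p)\in S\}\cup\bigcup_{p'<p}f(p').
\]
The solution $\Phi(S)$ increases with $S$. For a profunctor $f$, the
recursion is a rewording of the condition $\Lambda f\sus S\sus(\Gamma f)^c$.
These two observations give $\cI_\Gamma=\Phi^{-1}(\cI)$ and
$\cF_\Lambda=\Phi^{-1}(\cF)$, and so the theorem.

\medskip
\noindent\emph{The original proof.}
The only earlier proof we know in this generality is the one in \cite{Fl}.
It consists of two separate arguments. That $\cI_\Gamma$ and $\cF_\Lambda$
are disjoint is shown by a descent in both coordinates, ending at a common
point of a graph and an ascent. That they cover the Boolean lattice is shown
with Zorn's lemma: one studies the ascent of the join of a chain, takes a
maximal profunctor whose ascent avoids a given set, enlarges it, and examines
the new ascent case by case. Here both halves come from one lemma about
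$\Phi$. Of the enlargement step we keep only the remark that a minimal
element outside a down-set may be added to it.

\medskip
\noindent\emph{Earlier work for chains.}
The theorem grew out of results on Alexander dual monomial ideals in which
one of the posets is a chain: \cite[Lemma 4.4]{FV},
\cite[Theorem 1.1]{EHM}, \cite[Theorem 5.9]{FGH} and
\cite[Proposition 1.11]{F-LP}. Closest to our argument is the proof of
\cite[Proposition 1.2]{FGH} by Fl{\o}ystad, Greve and Herzog. The filtration
built there is, after taking complements and reversing orders, our recursion
along a finite chain. It is used for one inclusion and one particular cut.
Also for a finite chain, intervals $[\Lambda f,(\Gamma f)^c]$ are implicit
in the linear quotients computed by Ene, Herzog and Mohammadi
\cite[Section 3]{EHM}. What we add is to run the recursion over any
well-founded poset, to treat it as an isotone function of $S$, and to read
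the whole theorem from its fibers.

\medskip
Plan of the article:
\begin{itemize}
\item[\ref{sec:prelim}.] \textsc{Preliminaries on posets and profunctors.}
Notation is fixed.
\item[\ref{sec:main}.] \textsc{The recursion, its fibers, and preserving the
cut.} This section contains the entire proof of the main theorem.
\item[\ref{sec:funct}.] \textsc{Application to functoriality.}
We give an answer to \cite[Problem 3.11]{Fl} for open maps of posets.
\item[\ref{sec:fin}.] \textsc{Application to finite type cuts.}
We derive \cite[Theorem 7.1]{Fl}, the variant used for polynomial rings in
infinitely many variables.
\end{itemize}

\medskip
\noindent\emph{Note.} For us $Q\times P$ is a plain set. It is the set
written $UQ\times UP^{\mathrm{op}}$ in \cite{Fl}.

\section{Preliminaries on posets and profunctors}\label{sec:prelim}

We collect the definitions, following \cite{Fl}, and recall definition by
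recursion.

\subsection{Down-sets and well-founded posets}
A \emph{down-set} of a poset contains everything below each of its elements,
and an \emph{up-set} everything above. We write $\widehat Q$ for the set of
down-sets of $Q$, ordered by inclusion. Unions of down-sets are down-sets, so
each $X\sus Q$ contains a largest down-set, denoted $X^\circ$. It increases
with $X$.

A poset $P$ is \emph{well-founded} if each non-empty subset has a minimal
element. One may then argue by induction on $p\in P$. One may also define
maps by recursion: given a rule prescribing $f(p)$ in terms of $p$ and the
values $f(p')$ for $p'<p$, exactly one map on $P$ obeys the rule. This is
standard and uses no choice \cite[Chapter 6]{Je}. (Solutions defined on
down-sets agree on overlaps, by induction. Their union is defined everywhere,
as it could otherwise be extended to a minimal missing element.)

\subsection{Profunctors, graphs and ascents}
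A profunctor is an isotone (order-preserving) map $f:P\to\widehat Q$. The set
$\Pro(P,Q)$ of these is ordered by pointwise inclusion. Its least and
greatest elements $\mathbf 0$ and $\mathbf 1$ are constant with values
$\emptyset$ and $Q$.

Let $\cB$ be the Boolean lattice of subsets of $Q\times P$. We describe
$S\in\cB$ by its \emph{columns} $S_p=\{q\mid(q,p)\in S\}$, and write $S^c$
for its complement. For any map $f:P\to\widehat Q$ put
\[ f(<p)=\bigcup_{p'<p}f(p'). \]
The ascent and the graph of a profunctor $f$ then have the columns
\[
(\Lambda f)_p=f(p)\setminus f(<p),\qquad
(\Gamma f)_p=\min\bigl(Q\setminus f(p)\bigr),
\]
where $\min$ denotes the set of minimal elements. In particular
$\Lambda f\sus(\Gamma f)^c$.

\section{The recursion, its fibers, and preserving the cut}\label{sec:main}

We define the map $\Phi$, find its fibers, and deduce the theorem. The posets
$P$ and $Q$ are well-founded.

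\subsection{The recursion}

\begin{definition}
For $S\in\cB$, let $\Phi(S)$ be the unique map $f:P\to\widehat Q$ with
\begin{equation}\label{eq:rec}
f(p)=\bigl(S_p\cup f(<p)\bigr)^\circ\quad\text{for all }p\in P.
\end{equation}
The down-set $f(<p)$ is contained in the right side, so $\Phi(S)$ is a
profunctor.
\end{definition}

\begin{example}
In Figure \ref{fig:walk} the columns of $S$ are $\{1,3\}$, $\{3\}$,
$\{1,2\}$, $\{3\}$. The values of $\Phi(S)$ are $\{1\}$, $\{1\}$, $\{1,2\}$,
$\{1,2,3\}$.
\end{example}

\begin{lemma}\label{lem:Phi}
\leavevmode
\begin{itemize}
\item[a.] The map $\Phi:\cB\to\Pro(P,Q)$ is isotone.
\item[b.] For a profunctor $f$, we have $\Phi(S)=f$ if and only if
$\Lambda f\sus S\sus(\Gamma f)^c$.
\end{itemize}
\end{lemma}

\begin{proof}
a. The right side of \eqref{eq:rec} increases with $S_p$ and with the values
$f(p')$ for $p'<p$. So $S\sus T$ gives $\Phi(S)(p)\sus\Phi(T)(p)$, by
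induction on $p$.

b. For a down-set $D$ and a subset $X$ of $Q$,
\[
D=X^\circ\quad\Longleftrightarrow\quad
D\sus X\ \text{ and }\ X\cap\min(Q\setminus D)=\emptyset .
\]
Indeed, let $D\sus X$. Adding to $D$ an element of $X\cap\min(Q\setminus D)$
gives a larger down-set in $X$. Conversely, if $D\ne X^\circ$, a minimal
element of $X^\circ\setminus D$ lies in $X\cap\min(Q\setminus D)$, because
$X^\circ$ is a down-set.

Now take $D=f(p)$ and $X=S_p\cup f(<p)$. The left side is \eqref{eq:rec}.
The first condition on the right says $(\Lambda f)_p\sus S_p$. Since
$f(<p)\sus f(p)$, the second says $S_p\cap(\Gamma f)_p=\emptyset$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Fl{\o}ystad]\label{thm:main}
If $P$ and $Q$ are well-founded, every cut $(\cI,\cF)$ for $\Pro(P,Q)$ gives
a cut $(\cI_\Gamma,\cF_\Lambda)$ for $\cB$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:Phi}a, the pair $(\Phi^{-1}(\cI),\Phi^{-1}(\cF))$ is a cut
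for $\cB$. By Lemma \ref{lem:Phi}b, the fiber $\Phi^{-1}(f)$ has least
element $\Lambda f$ and greatest element $(\Gamma f)^c$. Hence the up-set
$\Phi^{-1}(\cF)$ is generated by the $\Lambda f$ with $f\in\cF$, and the
down-set $\Phi^{-1}(\cI)$ by the $(\Gamma f)^c$ with $f\in\cI$. That is,
\begin{equation}\label{eq:pull}
(\cI_\Gamma,\cF_\Lambda)=(\Phi^{-1}(\cI),\Phi^{-1}(\cF)),
\end{equation}
which proves the theorem.
\end{proof}

\begin{remark}\label{rem:compare}
The lemma says more than the theorem: the intervals
$[\Lambda f,(\Gamma f)^c]$ partition $\cB$, independently of any cut. Both
halves of the proof in \cite{Fl} can be recovered from it. If
$\Lambda g\cap\Gamma h=\emptyset$, then
\begin{equation}\label{eq:cross}
g=\Phi(\Lambda g)\le\Phi((\Gamma h)^c)=h .
\end{equation}
Similarly $\Lambda g\sus S$ gives $g\le\Phi(S)$. So the maximal profunctor
with ascent inside $S$, found there by Zorn's lemma, is unique and equals
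$\Phi(S)$.
\end{remark}

\begin{remark}
For non-empty $P$ and $Q$, the theorem fails whenever one of them is not
well-founded. That poset then has a non-empty up-set $A$ without minimal
elements. If $A\sus Q$, the constant profunctor with value $Q\setminus A$ has
empty graph. So for $\cF=\{\mathbf 1\}$ the set $Q\times P$ lies in both
$\cI_\Gamma$ and $\cF_\Lambda$. If $A\sus P$, the profunctor with value $Q$
on $A$ and $\emptyset$ elsewhere has empty ascent. So for
$\cI=\{\mathbf 0\}$ the empty set lies in both.
\end{remark}

\section{Application to functoriality}\label{sec:funct}

Problem 3.11 of \cite{Fl} asks for a functorial understanding of the map
$(\cI,\cF)\mapsto(\cI_\Gamma,\cF_\Lambda)$. By \eqref{eq:pull} this map is
pull-back along $\Phi$. We show that $\Phi$ is natural for open maps.

Call an isotone map $a:P'\to P$ \emph{open} if it takes down-sets to
down-sets. Then each $p<a(x)$ equals $a(x_1)$ for some $x_1<x$. Inclusions of
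down-sets are examples. Given isotone maps $a:P'\to P$ and $b:Q'\to Q$, a
subset $S\sus Q\times P$ and a profunctor $f\in\Pro(P,Q)$ restrict to
\[ S'=(b\times a)^{-1}(S),\qquad f'(x)=b^{-1}\bigl(f(a(x))\bigr). \]

\begin{proposition}
If $a$ and $b$ are open maps between well-founded posets, then
$\Phi(S')=\Phi(S)'$ for every $S\sus Q\times P$.
\end{proposition}

\begin{proof}
Let $f=\Phi(S)$. Suppose $(y,x)\in\Lambda(f')$, so that $b(y)\in f(a(x))$.
Each $p<a(x)$ is $a(x_1)$ with $x_1<x$, and so $b(y)\notin f(p)$. Hence
$(b(y),a(x))\in\Lambda f\sus S$.

Suppose $(y,x)\in\Gamma(f')$, so that $b(y)\notin f(a(x))$. Each $q<b(y)$ is
$b(y_1)$ with $y_1<y$, and so $q\in f(a(x))$. Hence
$(b(y),a(x))\in\Gamma f\sus S^c$.

Thus $\Lambda(f')\sus S'\sus\Gamma(f')^c$, and Lemma \ref{lem:Phi}b applies.
\end{proof}

Taking inverse images of cuts, we see that
$(\cI,\cF)\mapsto(\cI_\Gamma,\cF_\Lambda)$ is a natural transformation on the
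category of pairs of well-founded posets and pairs of open maps.

\begin{example}
The proposition does not extend to all isotone maps. Let $P'=P$ be a point,
so that $\Phi(S)=S^\circ$. Let $b$ be the inclusion of $\{2\}$ in $\{1<2\}$,
and $S=\{2\}$. Then $\Phi(S)'$ is empty and $\Phi(S')$ is not.
\end{example}

\section{Application to finite type cuts}\label{sec:fin}

We recall the topology on $\Pro(P,Q)$ from \cite[Section 5]{Fl}, and apply
$\Phi$ to finite sets and their complements.

A profunctor $f$ is \emph{small} if $\bigcup_p f(p)$ is finite, and
\emph{large} if $f(p)=Q$ for all but finitely many $p$. The intervals $[g,h]$
with $g$ small and $h$ large are a basis for a topology. A \emph{Dedekind
cut} $[\cI,\cF]$ consists of a down-set and an up-set, each of which is the
interior of the complement of the other.

\begin{theorem}\label{thm:fin}
Let $P$ and $Q$ be well-founded, $[\cI,\cF]$ a Dedekind cut for $\Pro(P,Q)$,
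and $S\sus Q\times P$ a finite set.
\begin{itemize}
\item[a.] $S$ contains $\Gamma h$ for some large $h\in\cI$ if and only if $S$
meets $\Lambda g$ for every small $g\in\cF$.
\item[b.] $S$ contains $\Lambda g$ for some small $g\in\cF$ if and only if
$S$ meets $\Gamma h$ for every large $h\in\cI$.
\end{itemize}
\end{theorem}

The columns of a graph and the rows of an ascent are antichains. So if all
antichains in $P$ and $Q$ are finite, the sets $\Gamma h$ and $\Lambda g$
above are finite. The theorem then says that they generate a finite type cut
in the sense of \cite{Fl}. If principal down-sets are also finite, this is
\cite[Theorem 7.1]{Fl}.

\begin{proof}
For $g\in\cF$ and $h\in\cI$ we have $g\not\le h$, so $\Lambda g$ meets
$\Gamma h$ by \eqref{eq:cross}. This gives ``only if'' in both parts. We
prove ``if''.

a. Let $f=\Phi(S^c)$. Then $\Gamma f\sus S$ and $\Lambda f\cap S=\emptyset$.
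By \eqref{eq:rec}, $f(p)=Q$ whenever $S_p$ is empty, so $f$ is large. It
remains to show $f\in\cI$.

Suppose $f\in\cF$. As $\cF$ is open, it contains a small $g_0\le f$. Put
$J=\bigcup_p g_0(p)$ and $g(p)=f(p)\cap J$. Then $g$ is a small profunctor
with $g\ge g_0$, so $g\in\cF$. But $\Lambda g\sus\Lambda f$ misses $S$, a
contradiction. So $f\notin\cF$. The open set $[\mathbf 0,f]$ then misses
$\cF$, and therefore lies in $\cI$.

b. Let $f=\Phi(S)$. Then $\Lambda f\sus S$ and $\Gamma f\cap S=\emptyset$. By
\eqref{eq:rec} and induction, each $f(p)$ lies in the projection of $S$ to
$Q$, so $f$ is small. It remains to show $f\in\cF$.

Suppose $f\in\cI$. As $\cI$ is open, it contains a large $h_0\ge f$. Put
$h(p)=Q$ if $h_0(p)=Q$, and $h(p)=f(p)$ otherwise. Then $h$ is a large
profunctor with $h\le h_0$, so $h\in\cI$. But $\Gamma h\sus\Gamma f$ misses
$S$, a contradiction. So $f\notin\cI$. The open set $[f,\mathbf 1]$ then
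misses $\cI$, and therefore lies in $\cF$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{EHM}
V.~Ene, J.~Herzog and F.~Mohammadi, \emph{Monomial ideals and toric rings of
Hibi type arising from a finite poset}, European J. Combin. \textbf{32}
(2011), no.~3, 404--421.

\bibitem{F-LP}
G.~Fl{\o}ystad, \emph{Poset ideals of $P$-partitions and generalized
letterplace and determinantal ideals}, Acta Math. Vietnam. \textbf{44}
(2019), no.~1, 213--241.

\bibitem{Fl}
G.~Fl{\o}ystad, \emph{Profunctors between posets and Alexander duality},
arXiv:2104.02767.

\bibitem{FGH}
G.~Fl{\o}ystad, B.~M.~Greve and J.~Herzog, \emph{Letterplace and
co-letterplace ideals of posets}, J. Pure Appl. Algebra \textbf{221} (2017),
no.~5, 1218--1241.

\bibitem{FV}
G.~Fl{\o}ystad and J.~E.~Vatne, \emph{(Bi-)Cohen--Macaulay simplicial
complexes and their associated coherent sheaves}, Comm. Algebra \textbf{33}
(2005), no.~9, 3121--3136.

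\bibitem{Je}
T.~Jech, \emph{Set theory}, third millennium edition, Springer Monographs in
Mathematics, Springer, 2003.

\end{thebibliography}

\end{document}
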